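\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\let\eps=\varepsilon
\DeclareMathOperator{\tr}{tr}

\title{\vspace{-1cm} Counting Hamiltonian decompositions by recolouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hamiltonian decomposition splits the edges of a graph into cycles, each of which visits all the vertices.
K\"uhn and Osthus showed that such a decomposition exists in every large $r$-regular graph on $n$ vertices with $r$ even and $r\geq cn$, where $c>1/2$ is fixed.
Glebov, Luria and Sudakov used their work to prove that the number of decompositions is $r^{(1+o(1))rn/2}$.
We give a short proof of this count. We show that any $2$-factorization with $o(n^2)$ cycles becomes a Hamiltonian decomposition once $o(n^2)$ edges are recoloured, and van der Waerden's permanent bound supplies enough such factorizations.
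\end{abstract}

\section{Introduction}
\label{sec:intro}
A \emph{$2$-factor} of a graph $\Gamma$ is a spanning $2$-regular subgraph, and a \emph{Hamilton cycle} is a connected $2$-factor.
A set of Hamilton cycles that uses every edge exactly once is a \emph{Hamiltonian decomposition}, and $H(\Gamma)$ denotes the number of these.
The study of such decompositions goes back to Walecki, who constructed one in every complete graph of odd order (see~\cite{Al}).
More than a century later, K\"uhn and Osthus~\cite{KO13,KO14} proved that $H(\Gamma)\geq 1$ for all large $n$-vertex regular graphs of even degree at least $cn$, where $c>1/2$ is fixed.

The order of growth of $H(\Gamma)$ for these graphs was found by Glebov, Luria and Sudakov~\cite{GLS}.
Ferber, Long and Sudakov~\cite{FLS} then counted decompositions of dense regular oriented graphs by a different method, based on path covers and random vertex partitions.
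Applied to an Eulerian orientation, their theorem recovers the undirected result when $c>3/4$.

The upper bound is immediate. A decomposition of an $r$-regular graph is determined by a colouring of its $rn/2$ edges with $r/2$ colours, which gives the following.

\begin{proposition}
\label{prop:upper}
If $\Gamma$ is $r$-regular and has $n$ vertices, then $H(\Gamma)\leq (r/2)^{rn/2}$.
\end{proposition}

The main theorem of~\cite{GLS} says that the exponent here is asymptotically correct. The purpose of this paper is to give it a simpler proof.

\begin{theorem}[\cite{GLS}]
\label{thm:main}
Fix $c>1/2$. Every $r$-regular graph $\Gamma$ on $n$ vertices, with $r$ even and $r\geq cn$, satisfies
\[H(\Gamma)=r^{(1+o(1))rn/2}.\]
\end{theorem}

\subsection{Outline of the Proof}
\label{sec:outline}
For vertex sets $A,B$ of an $n$-vertex graph $G$, let $e_G(A,B)$ count the ordered pairs $(a,b)\in A\times B$ for which $ab$ is an edge.
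Call $G$ \emph{$(\delta,\gamma)$-joined} if
\[e_G(A,B)\geq\gamma n^2\quad\text{whenever } |A|\geq\delta^2n \text{ and } |B|\geq(1/2-\delta)n.\]
The graph in Theorem~\ref{thm:main} is $(\delta,\delta^3)$-joined for all $0<\delta\leq (c-1/2)/2$, because each vertex has at least $cn-(1/2+\delta)n\geq\delta n$ neighbours in such a set $B$.
So Theorem~\ref{thm:main} is a consequence of Proposition~\ref{prop:upper} and the next statement, which also contains the more general Theorem~1.3 of~\cite{GLS}.

\begin{theorem}
\label{thm:general}
For all $c,\eps\in(0,1)$ there is $\delta_0>0$ with the following property.
Let $0<\delta\leq\delta_0$ and $\gamma>0$, and let $n$ be large enough.
Then every $(\delta,\gamma)$-joined $r$-regular graph $\Gamma$ on $n$ vertices, with $r$ even and $r\geq cn$, satisfies $H(\Gamma)\geq r^{(1-2\eps)rn/2}$.
\end{theorem}

By a \emph{$2$-factorization} of $\Gamma$ we mean a colouring of its edges with colours $1,\ldots,r/2$ in which every colour class is a $2$-factor. Its \emph{cycles} are the cycles of these classes.
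The proof has two steps. First, every $2$-factorization with few cycles differs from a Hamiltonian decomposition on only an $\eps$-fraction of the edges.
To see this, we set aside a few colour classes as a reservoir, and make each other class connected by trading some of its edges for reservoir edges.
The reservoir stays regular throughout, and at the end we decompose it.
Second, there are many $2$-factorizations with few cycles, and not many of them can be close to the same decomposition.

The gain in simplicity comes from starting with a complete $2$-factorization.
In~\cite{GLS} the Hamilton cycles are counted one at a time inside a regular subgraph. That subgraph has to be built by a flow argument, and its regularity has to be repaired after each cycle. Neither is needed here.
We also dispense with the extension cases of the rotation-extension method, and a direct computation replaces the count of $2$-factors quoted there from~\cite{FKS}.

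Several of our tools come from earlier work.
Turning $2$-factors with few cycles into Hamilton cycles by means of reserved edges is the strategy of Frieze and Krivelevich~\cite{FK}.
Knox, K\"uhn and Osthus~\cite{KKO} returned the discarded edges to the reservoir, as we do.
Ferber, Krivelevich and Sudakov~\cite{FKS} used a reservoir containing random $2$-factors and analysed it with permanent estimates; we use a standard trace computation instead.
The rotations are P\'osa's~\cite{Po}, with pivots confined to short intervals as in~\cite{SV,FKS,GLS}.
Inserting temporary edges and removing them one by one is the idea behind Ore's theorem and the Bondy--Chv\'atal closure~\cite{Ore,BC}.

We quote two results, both of which also underlie the proof in~\cite{GLS}.
For $0<\nu\leq\tau<1$, an $n$-vertex graph is a \emph{robust $(\nu,\tau)$-expander} if, for each vertex set $S$ with $\tau n\leq|S|\leq(1-\tau)n$, at least $|S|+\nu n$ vertices have $\nu n$ or more neighbours in $S$.

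\begin{theorem}[{K\"uhn and Osthus~\cite[Theorem 1.2]{KO14}}]
\label{thm:KO}
Given $\alpha>0$, there is $\tau\in(0,1)$ such that, for each $0<\nu\leq\tau$ and all large enough $n$, every $n$-vertex regular robust $(\nu,\tau)$-expander of even degree at least $\alpha n$ has a Hamiltonian decomposition.
\end{theorem}

\begin{theorem}[van der Waerden's bound; Egorychev~\cite{Eg}, Falikman~\cite{Fa}]
\label{thm:vdW}
Every doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n\geq e^{-n}$.
\end{theorem}

Theorem~\ref{thm:KO} is an existence statement. As in~\cite{GLS}, it serves only to finish off a sparse leftover graph, and contributes nothing to the count.

\section{Proof of Theorem~\ref{thm:general}}
\label{sec:proof}
Put $p=\eps/2$ and $\alpha=pc/2$, take $\tau$ from Theorem~\ref{thm:KO}, and let $\delta_0=\min(\alpha/5,\tau/2)$.
Given $\delta\leq\delta_0$ and $\gamma$, put $\eta=p\gamma/20$ and $\nu=\min(\delta,p\gamma/2)$.
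Let $\Gamma$ be as in the theorem, with vertex set $V$, and write $s=r/2$. We assume that $n$ is large in terms of all these constants.
All graphs below have vertex set $V$ and are treated as sets of edges.

We begin by choosing the reservoir.

\begin{lemma}
\label{lem:reservoir}
In every $2$-factorization of $\Gamma$ there are colour classes whose union $R$ satisfies
\[|e_R(A,B)-p\,e_\Gamma(A,B)|\leq 2n^{7/4}\quad\text{for all } A,B\subseteq V.\]
\end{lemma}

\begin{proof}
Let $M_1,\ldots,M_s$ be the adjacency matrices of the classes. Include each class in $R$ independently with probability $p$. Let $\xi_i=1-p$ if class $i$ is included, and $\xi_i=-p$ otherwise.
The symmetric matrix $M=\sum_i\xi_iM_i$ satisfies $\mathbf 1_A^TM\mathbf 1_B=e_R(A,B)-p\,e_\Gamma(A,B)$.
The $\xi_i$ are independent with mean zero, so $\mathbb E[\xi_i\xi_j\xi_k\xi_l]$ vanishes unless the indices split into two equal pairs. This leaves at most $3s^2$ quadruples.
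Moreover $|\xi_i|\leq1$, and $M_iM_jM_kM_l$ is a nonnegative matrix with row sums $16$. Hence
\[\mathbb E\tr M^4=\sum_{i,j,k,l}\mathbb E[\xi_i\xi_j\xi_k\xi_l]\,\tr(M_iM_jM_kM_l)\leq 3s^2\cdot16n\leq 16n^3.\]
For some outcome, then, all eigenvalues of $M$ have absolute value at most $2n^{3/4}$, and so $|\mathbf 1_A^TM\mathbf 1_B|\leq 2n^{3/4}\sqrt{|A||B|}\leq 2n^{7/4}$.
\end{proof}

The next lemma makes a $2$-factor connected at a cost of four edges per cycle.

\begin{lemma}
\label{lem:merge}
Let $Q$ be a $(\delta,\nu)$-joined graph with minimum degree at least $5\delta n$, and let $F$ be a $2$-regular graph with $k$ cycles.
Then $F\cup Q$ has a Hamilton cycle with at most $4k$ edges outside $F$.
\end{lemma}

\begin{proof}
We first treat a single spanning path, whose edges need not belong to $F\cup Q$.

\begin{claim}
\label{cla:close}
If $P$ is any path through all of $V$, then $P\cup Q$ has a Hamilton cycle with at most four edges outside $P$.
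\end{claim}

\begin{proof}
Label the vertices $1,\ldots,n$ along $P$. Neighbours are always taken in $Q$. We may assume that $1$ and $n$ are not neighbours, as otherwise one edge closes $P$.
Cut $\{1,\ldots,n\}$ into at most $4/\delta$ intervals of at most $\delta n/3$ vertices each.
Some interval $I$ contains a set $X$ of at least $\delta^2n$ neighbours of $1$.
The vertex $n$ has at least $4\delta n$ neighbours outside $I$, so another interval $J$ contains a set $Y$ of at least $\delta^2n$ of them.
For $x\in X$ and $y\in Y$, define a spanning path made of three runs of consecutive integers:
\[
P_{xy}=\begin{cases}
(x-1,\ldots,1,\quad x,\ldots,y,\quad n,\ldots,y+1)&\text{if $I$ precedes $J$,}\\
(x-1,\ldots,y,\quad n,\ldots,x,\quad 1,\ldots,y-1)&\text{if $J$ precedes $I$.}
\end{cases}
\]
Apart from $\{1,x\},\{y,n\}\in Q$, all its edges lie in $P$.
Let $A$ and $B$ be the sets of first and of last vertices of these paths. Both have size at least $\delta^2n$, and for any $a\in A$ and $b\in B$ some $P_{xy}$ goes from $a$ to $b$.

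Let $Z$ consist of the vertices $z\neq1$ with $z-1,z,z+1\notin I\cup J$, so that $|Z|\geq(1-\delta)n$.
A vertex $z\in Z$ lies in the same one of the three runs for all $x,y$, and is never last in that run. Thus its successor $z^+$ on $P_{xy}$ does not depend on $x,y$.

As $Q$ is joined, fewer than $(1/2-\delta)n$ vertices have no neighbour in $B$. So more than $n/2$ vertices $z\in Z$ have a neighbour in $B$.
Their successors form a set of more than $n/2$ vertices, which in turn must send an edge to $A$.
We obtain $z\in Z$, $a\in A$ and $b\in B$ with $zb,z^+a\in Q$.
In the path $P_{xy}$ from $a$ to $b$, replace the edge $zz^+$ by $zb$ and $z^+a$. The result is the required cycle.
\end{proof}

Now remove one edge from each cycle of $F$, and link the resulting paths into a spanning cycle $C$ by $k$ edges of the complete graph on $V$.
While $C$ has an edge $f\notin F\cup Q$, replace $C$ by the cycle that Claim~\ref{cla:close} gives for the path $C-f$.
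Each round lowers the number of edges of $C$ outside $F\cup Q$, and raises the number outside $F$ by at most three.
After at most $k$ rounds we have $C\subseteq F\cup Q$ and $|C\setminus F|\leq k+3k$.
\end{proof}

Together these lemmas give the first step of the outline.

\begin{lemma}
\label{lem:recolour}
In every $2$-factorization of $\Gamma$ with at most $\eta n^2$ cycles, one can recolour at most $\eps sn$ edges so that all colour classes become Hamilton cycles.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:reservoir}. It is $d$-regular for some even $d$, and the choice $A=B=V$ shows that $|d-pr|\leq2n^{3/4}$. In particular $d\geq\alpha n\geq5\delta n$.
Let $F_1,\ldots,F_t$ be the classes outside $R$, and let $k_i$ be the number of cycles of $F_i$.

We replace each $F_i$ in turn by a Hamilton cycle $C_i$ with $|C_i\setminus F_i|\leq4k_i$, keeping the $t$ factors edge-disjoint.
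After $i\geq0$ steps, the unused edges form the graph
\[R_i=\Gamma\setminus(C_1\cup\cdots\cup C_i\cup F_{i+1}\cup\cdots\cup F_t).\]
Like $R_0=R$, it arises from $\Gamma$ by deleting $t$ edge-disjoint $2$-factors, so it is $d$-regular.
Every edge of $R\setminus R_i$ lies in some $C_j\setminus F_j$, so $|R\setminus R_i|\leq4\eta n^2$.
For $|A|\geq\delta^2n$ and $|B|\geq(1/2-\delta)n$ we therefore have
\[e_{R_i}(A,B)\geq p\gamma n^2-2n^{7/4}-8\eta n^2\geq\nu n^2,\]
that is, $R_i$ is $(\delta,\nu)$-joined. If $i<t$, Lemma~\ref{lem:merge} now gives the next cycle $C_{i+1}\subseteq F_{i+1}\cup R_i$.

We check, as in~\cite{GLS}, that the joined graph $R_t$ is a robust $(\nu,\tau)$-expander.
Let $\tau n\leq|S|\leq(1-\tau)n$, and let $T$ be the set of vertices with fewer than $\nu n$ neighbours in $S$. Then $e_{R_t}(S,T)<\nu n^2$.
This forces $|T|<(1/2-\delta)n$ if $|S|\leq n/2$, and $|T|<\delta^2n$ if $|S|>n/2$.
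Since $\tau\geq2\delta$, both cases give $n-|T|\geq|S|+\delta n\geq|S|+\nu n$.

By Theorem~\ref{thm:KO}, $R_t$ splits into $d/2$ Hamilton cycles. Give them the $d/2$ colours of $R$, and give $C_i$ the colour of $F_i$.
Only edges of $R_t$ and of the sets $C_i\setminus F_i$ can have changed colour. As $\gamma n^2\leq e_\Gamma(V,V)=rn$, their number is at most
\[dn/2+4\eta n^2\leq prn/2+n^{7/4}+prn/5\leq prn=\eps sn.\qedhere\]
\end{proof}

For the second step we adapt the classical lower bound for the number of Latin squares (see~\cite[Chapter 17]{vLW}).

\begin{lemma}
\label{lem:count}
At least $\frac12(s/e^2)^{sn}$ of the $2$-factorizations of $\Gamma$ have at most $\eta n^2$ cycles.
\end{lemma}

\begin{proof}
Orient each component of $\Gamma$ along an Euler tour, so that all in- and outdegrees equal $s$.
A permutation $\sigma$ of $V$ for which every $(v,\sigma(v))$ is an arc has no cycle of length one or two, so its arcs form a $2$-factor.
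By Theorem~\ref{thm:vdW}, a digraph with all in- and outdegrees equal to $j\geq 1$ contains at least $(j/e)^n$ such permutations.
Removing them one at a time, we find at least
\[\prod_{j=1}^s(j/e)^n=(s!/e^s)^n\geq(s/e^2)^{sn}\]
sequences $(\sigma_1,\ldots,\sigma_s)$. These give distinct $2$-factorizations, since the orientation is fixed.

Write $k(\sigma)$ for the number of cycles of $\sigma$. In building a permutation, the $j$th element either starts a new cycle or is inserted after one of the $j-1$ earlier elements. Summing over all permutations of $V$, we get
\[\sum_\sigma n^{k(\sigma)}=n(n+1)\cdots(2n-1)\leq(2n)^n.\]
Raising this to the power $s$ shows that at most $(2n)^{sn}n^{-\eta n^2}$ sequences of $s$ permutations have more than $\eta n^2$ cycles in total.
Since $cn/2\leq s\leq n$, this bound equals $(s/e^2)^{sn}e^{O(n^2)}n^{-\eta n^2}$, which is less than $\frac12(s/e^2)^{sn}$.
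\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Exactly $s!\,H(\Gamma)$ of the $2$-factorizations consist of Hamilton cycles.
By Lemma~\ref{lem:recolour}, every factorization counted in Lemma~\ref{lem:count} differs from one of these on at most $\eps sn$ edges.
From a given colouring of the $sn$ edges, such a change can reach at most $2^{sn}s^{\eps sn}$ colourings: choose the edges, and then their colours. Therefore
\[H(\Gamma)\geq\frac{(s/e^2)^{sn}}{2\cdot s!\cdot2^{sn}s^{\eps sn}}=r^{(1-\eps)rn/2}\,e^{-O(n^2)}\geq r^{(1-2\eps)rn/2}.\qedhere\]
\end{proof}

\section{Concluding remarks and open questions}
\label{sec:concl}
\begin{itemize}
\item
Lemma~\ref{lem:recolour} has a converse. A Hamilton cycle contains no shorter cycle, so each non-spanning cycle of a $2$-factorization must have one of its edges recoloured.
Hence, for the graphs of Theorem~\ref{thm:main}, a $2$-factorization is within $o(n^2)$ recolourings of a Hamiltonian decomposition if and only if it has $o(n^2)$ cycles.
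\item
Glebov, Luria and Sudakov~\cite{GLS} proved the sharper upper bound $\left((1+o(1))r/e^2\right)^{rn/2}$ and suggested that it is the true value of $H(\Gamma)$.
Our argument does not reach this precision. It gives up all the colours on the reservoir, and Theorem~\ref{thm:KO} requires the reservoir to have linear degree.
\end{itemize}

\end{document}
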